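\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\lh}{\ell^1(\mathbb{H},\mathbb{C})}

\begin{document}
\frenchspacing

\title[Wiener's Lemma for the discrete Heisenberg group]
{Wiener's Lemma for the discrete Heisenberg group:\\
A short proof by maximal left ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G\"oll, Schmidt and Verbitskiy proved that invertibility in the convolution
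algebra $\lh$ of the discrete Heisenberg group $\h$ can be tested on an
explicit three-parameter family of unitary representations. This article
gives a one-page proof of their theorem.

Schur's Lemma is applied to a maximal left ideal twice. The first application
finds the central parameter, the second finds the other two, and an explicit
linear map connects the two steps. The proof uses neither the symmetry of
$\lh$ nor any $C^\ast$-algebra theory, and it treats rational and irrational
parameters alike.

The symmetry of $\lh$, the corresponding criterion for $C^\ast(\h)$ and
Wiener's Lemma for twisted convolution are recovered as consequences.
\end{abstract}

\maketitle

\section{Motivation}\label{s:motivation}

For a countable group $\Gamma$, let $\ell^1(\Gamma,\C)$ be the Banach algebra
of absolutely summable formal sums $f=\sum_{\gamma\in\Gamma}f_\gamma\gamma$
under convolution. Deciding whether a given $f$ is invertible is a basic
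problem in algebraic dynamics. Indeed, an element $f$ of the integer group
ring $\Z[\Gamma]$ determines an action of $\Gamma$ on the compact group dual
to $\Z[\Gamma]/\Z[\Gamma]f$, and this action is expansive precisely when $f$
has an inverse in $\ell^1(\Gamma,\C)$ \cite[Theorem 3.2]{DS}.

For $\Gamma=\Z^d$ the answer is Wiener's Lemma: no character may vanish at
$f$. Gelfand's proof \cite{Gelfand} places a non-invertible element in a
maximal ideal and observes that the generators of the group are scalars modulo
this ideal.

For the discrete Heisenberg group $\h$ the answer is due to G\"oll, Schmidt and
Verbitskiy \cite[Theorem 3.8]{GSV}. They replace the characters by a family of
representations $\pi_\theta^{(s,t)}$, with $\theta,s,t\in\T=\R/\Z$. Their proof
relies on several substantial theorems about Banach-$^\ast$-algebras and
rotation algebras. Our purpose is to show that Gelfand's argument, carried out
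twice, is enough.

\subsection{Outline of the article}
Section \ref{s:review} describes the known proof and the origin of the ideas
used here. The theorem is stated in Section \ref{s:statement} and proved in
Section \ref{s:proof}; these two sections are self-contained. Section
\ref{s:consequences} collects consequences, none of which is needed for the
proof.

\section{Symmetry, local principles and operator coefficients: A review}
\label{s:review}

\subsection{The known proof}
The argument in \cite[Section 4]{GSV} has four stages.
\begin{enumerate}
\item Hulanicki's theorem \cite{Hulanicki} says that $\lh$ is symmetric, i.e.,
that $f^\ast f$ always has non-negative spectrum. Hence $\lh$ is
inverse-closed in the group $C^\ast$-algebra $C^\ast(\h)$.
\item Allan's local principle \cite{Allan} reduces invertibility in
$C^\ast(\h)$ to invertibility in the rotation algebras, one for each
$\theta\in\T$.
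\item For rational $\theta$, the classification of the irreducible
representations of the rotation algebra is combined with Naimark's criterion
for left invertibility.
\item For irrational $\theta$, the simplicity of the rotation algebra is
invoked.
\end{enumerate}
One may also localise $\lh$ itself, as in \cite{GSV1} and
\cite[Section 6]{GSV}, and then quote Wiener's Lemma for twisted convolution.
The proof of the latter by Gr\"ochenig and Leinert \cite{GL} again goes through
the symmetry of a nilpotent group algebra.

The proof below omits stages (1), (3) and (4). Of stage (2) it keeps only
Lemma \ref{l:schur}, which is proved in full.

\subsection{Related work}
The closest precursor of our method is due to Leptin and Poguntke
\cite[Theorem 7]{LP}, see also \cite{Poguntke}. They shortened the proof of
Hulanicki's theorem by passing from a discrete group to its quotient by the
centre, at the price of working with operator coefficients. The map which
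untwists a twisted convolution algebra by attaching a unitary operator to each
coefficient appears in the work of M\u{a}ntoiu \cite[Section 2.2]{Mantoiu}, who
builds on \cite{FGL}; see \cite{JM} for graded algebras. This map produces our
element $F$ in \eqref{e:F}.

Lemma \ref{l:schur} is classical. It is the mechanism behind Allan's principle
and behind the operator-valued Wiener Lemma of Bochner and Phillips \cite{BP}.
Step 2 in the proof of Proposition \ref{p:fibre} is the usual derivation of the
Bochner--Phillips theorem from it. That theorem has been applied to
time-frequency shifts by Balan and Krishtal \cite{BK}.

Our contribution is the way these devices are joined. In the work on symmetry
just cited, the untwisting map serves to prove symmetry and inverse-closedness,
which would replace stage (1) but leave stages (3) and (4) in place. We instead
transport the absence of a left inverse directly, by the linear map
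\eqref{e:P}. The representations $\pi_\theta^{(s,t)}$ then appear as the values
of the Fourier series of $F$, so nothing has to be known about the remaining
representations of $\h$.

\section{The discrete Heisenberg group and its Wiener Lemma}
\label{s:statement}

The group $\h$ has generators $x,y,z$ and defining relations
\begin{equation}\label{e:relations}
xz=zx,\qquad yz=zy,\qquad xy=yxz\,.
\end{equation}
Each of its elements has a unique expression $x^ky^lz^m$ with $k,l,m\in\Z$.
We write $\bar\gamma$ for the image of $\gamma\in\h$ in
$\overline{\h}\coloneqq\h/\langle z\rangle$, which is the free abelian group on
$\bar x$ and $\bar y$.

Let $\mathcal B(\mathcal H)$ denote the Banach algebra of bounded operators on
a Hilbert space $\mathcal H$. A unitary representation $\rho$ of $\h$ on
$\mathcal H$ extends to a unital homomorphism $\lh\to\mathcal B(\mathcal H)$ by
$\rho(f)=\sum_\gamma f_\gamma\rho(\gamma)$. It satisfies
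$\rho(f^\ast)=\rho(f)^\ast$, where
$f^\ast=\sum_\gamma\overline{f_\gamma}\,\gamma^{-1}$. For $s,t\in\T$, the
\emph{twist} $\rho^{(s,t)}$ is the product of $\rho$ with a character of $\h$:
\begin{equation}\label{e:twist}
\rho^{(s,t)}(x^ky^lz^m)\coloneqq e^{2\pi i(ks+lt)}\rho(x^ky^lz^m)\,.
\end{equation}

For $\theta\in\T$, let $\mathcal H_\theta$ be the $L^2$-space of the Haar
measure on the closed subgroup of $\T$ generated by $\theta$. The formulas
\begin{equation}\label{e:pi}
(\pi_\theta(x)\phi)(r)=\phi(r+\theta),\qquad
(\pi_\theta(y)\phi)(r)=e^{2\pi ir}\phi(r),\qquad
\pi_\theta(z)=e^{2\pi i\theta}I
\end{equation}
respect \eqref{e:relations} and define a unitary representation $\pi_\theta$ on
$\mathcal H_\theta$. If $\theta$ is irrational, then
$\mathcal H_\theta=L^2(\T)$. If $\theta=p/q$ in lowest terms, the coordinates
$\phi(0),\phi(\theta),\dots,\phi((q-1)\theta)$ identify $\mathcal H_\theta$
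with $\C^q$, and
\[
\pi_\theta(x)=\begin{pmatrix}0&I_{q-1}\\1&0\end{pmatrix},\qquad
\pi_\theta(y)=\operatorname{diag}
\bigl(1,e^{2\pi i\theta},\dots,e^{2\pi i(q-1)\theta}\bigr)\,.
\]
In both cases the twists $\pi_\theta^{(s,t)}$ are exactly the representations
considered in \cite[Section 3.3]{GSV}.

\begin{theorem}[G\"oll--Schmidt--Verbitskiy]\label{t:main}
For $f\in\lh$ the following are equivalent:
\begin{enumerate}
\item $f$ is invertible in $\lh$;
\item $\pi_\theta^{(s,t)}(f)$ is invertible in $\mathcal B(\mathcal H_\theta)$
for all $\theta,s,t\in\T$.
\end{enumerate}
\end{theorem}

\section{Wiener's Lemma for the discrete Heisenberg group: The proof}
\label{s:proof}

Apart from Zorn's Lemma we use three textbook facts. An element of a unital
Banach algebra at distance less than $1$ from the identity is invertible; in
particular, the closure of a proper left ideal is proper. A bounded operator on
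a non-zero complex Banach space has non-empty spectrum. A bijective bounded
operator on a Banach space has a bounded inverse.

\subsection{Central elements modulo a left ideal}

\begin{lemma}\label{l:schur}
Let $\mathcal A$ be a unital complex Banach algebra, and let
$c_1,\dots,c_d\in\mathcal A$ be central and invertible, with
$\|c_j^{\pm1}\|\le1$. If $a\in\mathcal A$ has no left inverse, then there are
$t_1,\dots,t_d\in\T$ and a proper closed left ideal which contains $a$ and all
the elements $c_j-e^{2\pi it_j}$.
\end{lemma}

\begin{proof}
Let $\mathtt L$ be a maximal left ideal containing the proper left ideal
$\mathcal Aa$. By maximality $\mathtt L$ is closed, and the non-zero Banach
space $E=\mathcal A/\mathtt L$ has no $\mathcal A$-submodules other than
$\{0\}$ and $E$.

Let $C_j$ be multiplication by $c_j$ on $E$. Since $C_j$ and $C_j^{-1}$ are
contractions, the spectrum of $C_j$ lies in the unit circle. Choose a point
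$e^{2\pi it_j}$ in this spectrum, so that $C_j-e^{2\pi it_j}$ is not bijective.
The kernel and the range of this operator are submodules, because $c_j$ is
central. Thus the kernel is $E$ or the range is $\{0\}$, and either way
$C_j=e^{2\pi it_j}I$. Evaluation at the class of $1$ gives
$c_j-e^{2\pi it_j}\in\mathtt L$.
\end{proof}

Note that if a left ideal $\mathtt L$ contains $c-\lambda$, where $c$ is
invertible and $\lambda\in\C\smallsetminus\{0\}$, then it contains
$bc^{k+1}-\lambda bc^k$ for every $b\in\mathcal A$ and $k\in\Z$. Therefore
\begin{equation}\label{e:congruence}
bc^k\equiv\lambda^kb\pmod{\mathtt L}\qquad(b\in\mathcal A,\ k\in\Z)\,.
\end{equation}

\subsection{Passing to the abelian quotient}

\begin{proposition}\label{p:fibre}
Let $\rho$ be a unitary representation of $\h$ on $\mathcal H\ne\{0\}$ with
$\rho(z)=e^{2\pi i\theta}I$. Suppose that $f$ and $z-e^{2\pi i\theta}$ lie in a
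proper closed left ideal $\mathtt L$ of $\lh$. Then, for some $s,t\in\T$, the
operator $\rho^{(s,t)}(f)$ has no left inverse in $\mathcal B(\mathcal H)$.
\end{proposition}

\begin{proof}
Let $\mathcal W=\ell^1(\overline{\h},\mathcal B(\mathcal H))$ be the Banach
algebra of formal sums $\sum_{n\in\overline{\h}}T_n\cdot n$ with
$T_n\in\mathcal B(\mathcal H)$ and finite norm $\sum_n\|T_n\|$. The product is
given by $(S\cdot m)(T\cdot n)=ST\cdot mn$. We identify
$T\in\mathcal B(\mathcal H)$ with $T\cdot\bar1$, and $n\in\overline{\h}$ with
$I\cdot n$. Put
\begin{equation}\label{e:F}
F\coloneqq\sum_{\delta\in\h}f_\delta\,\rho(\delta)\cdot\bar\delta
\ \in\ \mathcal W\,.
\end{equation}

\smallskip\noindent
\emph{Step 1: $F$ has no left inverse in $\mathcal W$.}
Write $[g]$ for the class of $g\in\lh$ in the Banach space $\lh/\mathtt L$. Fix
a unit vector $v\in\mathcal H$ and set
\begin{equation}\label{e:P}
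P(T\cdot\bar\gamma)\coloneqq
\bigl\langle T\rho(\gamma)^{-1}v,v\bigr\rangle\,[\gamma]
\qquad(T\in\mathcal B(\mathcal H),\ \gamma\in\h)\,,
\end{equation}
with the inner product linear in its first argument. Replacing $\gamma$ by
$\gamma z^m$ multiplies the inner product by $e^{-2\pi im\theta}$ and, by
\eqref{e:congruence}, multiplies $[\gamma]$ by $e^{2\pi im\theta}$. So $P$ is
well defined. Since \eqref{e:P} is linear in $T$ and has norm at most $\|T\|$,
the map $P$ extends to a linear contraction $\mathcal W\to\lh/\mathtt L$.

For all $T$ and $\gamma$, the identity
$\rho(\delta)\rho(\gamma\delta)^{-1}=\rho(\gamma)^{-1}$ gives
\[
P\bigl((T\cdot\bar\gamma)F\bigr)
=\sum_{\delta\in\h}f_\delta
 \bigl\langle T\rho(\delta)\rho(\gamma\delta)^{-1}v,v\bigr\rangle\,[\gamma\delta]
=\bigl\langle T\rho(\gamma)^{-1}v,v\bigr\rangle\,[\gamma f]=0\,,
\]
because $\gamma f\in\mathtt L$. By linearity and continuity, $P$ vanishes on
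$\mathcal WF$. As $P(1)=[1]\ne0$, it follows that $1\notin\mathcal WF$.

\smallskip\noindent
\emph{Step 2: The choice of $s$ and $t$.}
The elements $\bar x^{\pm1}$ and $\bar y^{\pm1}$ are central in $\mathcal W$
and have norm $1$. By Step 1 and Lemma \ref{l:schur}, there are $s,t\in\T$ and
a proper closed left ideal $\mathtt M$ of $\mathcal W$ containing $F$,
$\bar x-e^{2\pi is}$ and $\bar y-e^{2\pi it}$. For $\delta=x^ky^lz^m$ we get
from \eqref{e:congruence} that
\[
\rho(\delta)\cdot\bar\delta=\rho(\delta)\,\bar x^k\bar y^l
\equiv e^{2\pi i(ks+lt)}\rho(\delta)=\rho^{(s,t)}(\delta)\pmod{\mathtt M}\,.
\]
Multiply by $f_\delta$ and sum over $\delta$. Since $\mathtt M$ is closed, this
yields $F\equiv\rho^{(s,t)}(f)\pmod{\mathtt M}$, and hence
$\rho^{(s,t)}(f)\in\mathtt M$. An element of a proper left ideal of
$\mathcal W$ has no left inverse in $\mathcal W$, and so none in the unital
subalgebra $\mathcal B(\mathcal H)$.
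\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Unital homomorphisms preserve invertibility, so (1) implies (2).

Assume (2). If $f$ had no left inverse, Lemma \ref{l:schur}, applied to the
central element $z$ of $\lh$, would give $\theta\in\T$ and a proper closed left
ideal containing $f$ and $z-e^{2\pi i\theta}$. Proposition \ref{p:fibre} with
$\rho=\pi_\theta$ would then contradict (2). Thus $f$ has a left inverse. Since
$\pi_\theta^{(s,t)}(f^\ast)=\pi_\theta^{(s,t)}(f)^\ast$, condition (2) also
holds for $f^\ast$. So $f^\ast$ has a left inverse, which means that $f$ has a
right inverse. Therefore $f$ is invertible.
\end{proof}

\begin{remark}\label{r:any}
The explicit formulas \eqref{e:pi} for $\pi_\theta(x)$ and $\pi_\theta(y)$
played no role. Theorem \ref{t:main} remains true if each $\pi_\theta$ is
replaced by any unitary representation on a non-zero Hilbert space, irreducible
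or not, in which $z$ acts as $e^{2\pi i\theta}$.
\end{remark}

\section{Consequences and a connection to Time-Frequency Analysis}
\label{s:consequences}

The results of this section are known. We include them to show that the
refinements of Theorem \ref{t:main} given in \cite{GSV}, and the symmetry of
$\lh$ from which that paper starts, follow from Section \ref{s:proof}.

Every unitary representation $\rho$ of $\h$ extends to a contractive
$^\ast$-representation of $C^\ast(\h)$. For each $a\in C^\ast(\h)$ the map
$(s,t)\mapsto\rho^{(s,t)}(a)$ is norm continuous. This is clear from
\eqref{e:twist} if $a$ is finitely supported, and follows in general by uniform
approximation.

\subsection{Irrational parameters}

\begin{corollary}\label{c:irrational}
Let $\theta$ be irrational and $a\in C^\ast(\h)$. If $\pi_\theta(a)$ is
invertible, then so is $\pi_\theta^{(s,t)}(a)$ for all $s,t\in\T$. Hence, for
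irrational $\theta$, condition \textup{(2)} of Theorem \ref{t:main} needs to be
checked only at $s=t=0$.
\end{corollary}

\begin{proof}
By \eqref{e:relations}, conjugation by $\pi_\theta(x^ky^l)$ turns $\pi_\theta$
into $\pi_\theta^{(-l\theta,k\theta)}$. Thus, on a dense set of pairs $(s,t)$,
the operator $\pi_\theta^{(s,t)}(a)$ has an inverse of norm
$\|\pi_\theta(a)^{-1}\|$. The claim follows by continuity, since a norm limit
of invertible operators with uniformly bounded inverses is invertible.
\end{proof}

\subsection{Symmetry and the group $C^\ast$-algebra}

\begin{corollary}[cf. \cite{Hulanicki}]
The algebra $\lh$ is symmetric and inverse-closed in $C^\ast(\h)$.
\end{corollary}

\begin{proof}
By Theorem \ref{t:main}, the spectrum of $f^\ast f$ is the union of the spectra
of the positive operators $\pi_\theta^{(s,t)}(f^\ast f)$. If $f\in\lh$ is
invertible in $C^\ast(\h)$, then it satisfies condition (2) of the theorem.
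\end{proof}

\begin{corollary}[cf. {\cite[Section 4.2]{GSV}}]
An element $a\in C^\ast(\h)$ is invertible if and only if all the operators
$\pi_\theta^{(s,t)}(a)$, $\theta,s,t\in\T$, are invertible.
\end{corollary}

\begin{proof}
Necessity is clear. Suppose that $a$ is not invertible. Passing to $a^\ast$ if
necessary, we may assume that $a$ has no left inverse. Lemma \ref{l:schur}
gives $\theta\in\T$ and a proper closed left ideal of $C^\ast(\h)$ containing
$a$ and $z-e^{2\pi i\theta}$. Hence $b=a^\ast a$ is not invertible in the
quotient $C^\ast$-algebra $\mathcal Q$ of $C^\ast(\h)$ by the closed ideal
generated by the central element $z-e^{2\pi i\theta}$.

Choose self-adjoint $f_n\in\lh$ with $\|f_n-b\|_{C^\ast(\h)}<1/n$. The spectrum
of $f_n$ in $\mathcal Q$ contains a real number $\lambda_n$ with
$|\lambda_n|\le1/n$. Otherwise $f_n$ would have an inverse of norm at most $n$
in $\mathcal Q$, and $b$ would be invertible there. Being self-adjoint,
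$f_n-\lambda_n$ has no left inverse in $\mathcal Q$. So $f_n-\lambda_n$ and
$z-e^{2\pi i\theta}$ generate a proper left ideal of $\lh$. Proposition
\ref{p:fibre}, applied to its closure, gives $(s_n,t_n)$ for which
$\pi_\theta^{(s_n,t_n)}(f_n)-\lambda_n$ is not invertible.

Along a subsequence $(s_n,t_n)$ converges to some $(s,t)$, and these operators
converge in norm to $\pi_\theta^{(s,t)}(b)$. The non-invertible operators form
a closed set, so $\pi_\theta^{(s,t)}(b)$ is not invertible. Consequently,
neither is $\pi_\theta^{(s,t)}(a)$.
\end{proof}

\subsection{Twisted convolution}
Let $\mathtt J_\theta$ be the closed ideal of $\lh$ generated by
$z-e^{2\pi i\theta}$. It is invariant under the involution, and
$\lh/\mathtt J_\theta$ is the twisted convolution algebra of $\Z^2$ with
parameter $\theta$ \cite[Section 6.1]{GSV}. On $L^2(\R)$ consider the operators
$(\mathrm T_\alpha\phi)(r)=\phi(r+\alpha)$ and
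$(\mathrm M_\beta\phi)(r)=e^{2\pi i\beta r}\phi(r)$. The Stone--von Neumann
representation $\pi_{\alpha,\beta}$ sends $x,y,z$ to
$\mathrm T_\alpha,\mathrm M_\beta,e^{2\pi i\alpha\beta}I$, respectively.

\begin{corollary}[cf. \cite{GL} and {\cite[Section 6.2]{GSV}}]
Let $f\in\lh$.
\begin{enumerate}
\item If $\alpha,\beta\in\R\smallsetminus\{0\}$ and $\pi_{\alpha,\beta}(f)$ is
invertible, then $f$ is invertible modulo $\mathtt J_\theta$, where
$\theta=\alpha\beta\bmod1$.
\item $f$ is invertible in $\lh$ if and only if $\pi_{\alpha,1}(f)$ is
invertible for every $\alpha\in(0,1]$.
\end{enumerate}
\end{corollary}

\begin{proof}
Conjugation by $\mathrm T_u\mathrm M_w$, $u,w\in\R$, turns $\pi_{\alpha,\beta}$
into $\pi_{\alpha,\beta}^{(-\alpha w,\beta u)}$. For $\alpha\beta\ne0$, every
twist of $\pi_{\alpha,\beta}$ is therefore unitarily equivalent to
$\pi_{\alpha,\beta}$. Now (2) follows from Remark \ref{r:any}.

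In the situation of (1), Proposition \ref{p:fibre} shows that the left ideal
$\lh f+\mathtt J_\theta$ is dense, and hence equal to $\lh$. So $f$ has a left
inverse modulo $\mathtt J_\theta$. The same argument for $f^\ast$ provides a
right inverse.
\end{proof}

\end{document}
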